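\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\DeclareMathOperator\WF{WF}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\Oav}{O_{\mathrm{av}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The classical limit of the average effective action\\ on globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the behaviour at large scale $k$ of the Lorentzian average effective action of a scalar field, at every order in the coupling. The spacetime is any globally hyperbolic one, the state is any quasifree Hadamard state, and no adiabatic limit is taken. After averaging over a window of scales of width $k^\epsilon$, the effective equation of motion has a complete asymptotic expansion with local, state-independent coefficients. There is a unique choice of local counterterms for which it converges to the classical equation, and we find the optimal power of $k$ in the rate. For ground states on ultrastatic spacetimes in the adiabatic limit, no average is needed. Examples show that in general neither the counterterms nor the average can be omitted.
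\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the initial condition of the Lorentzian functional renormalization group. D'Angelo, Drago, Pinamonti and Rejzner \cite{DDPR} constructed this flow within perturbative Algebraic Quantum Field Theory (pAQFT). They fix a Hadamard state $\omega$ of a free scalar field with action $I_0$, together with an interaction $V$, and consider
\begin{equation}\label{eq:Z}
Z_k(j)=\omega\big(S(V)^{-1}\star S(V+Q_k+J)\big),\qquad Q_k=-\frac{k^2}2\int f\chi^2,\qquad J=\int j\chi ,
\end{equation}
where $f$ is a cutoff function. The average effective action $\Gamma_k$ is the Legendre transform of $-i\log Z_k$, minus $Q_k$. It obeys a Lorentzian version of the Wetterich equation \cite{Wet}.

The flow is meant to start, at $k=\infty$, from the classical action $I=I_0+V$. Theorem 3.8 of \cite{DDPR} asserts that
\begin{equation}\label{eq:limit}
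\Gamma_k^{(1)}(\phi)\longrightarrow I^{(1)}(\phi)\qquad (k\to\infty)
\end{equation}
at each order in the coupling, under three hypotheses: the spacetime is ultrastatic with bounded curvature, $\omega$ is the ground state, and the adiabatic limit $f\to1$ is taken first. This statement is taken up in \cite{DNS,DP}. Later work has extended the flow to gauge theories \cite{DR} and to timelike boundaries \cite{DNS}, and has proved its local solvability in the local potential approximation \cite{DP,Cos}. We know of no proof of a classical limit on general spacetimes or in general states, and of no rate of convergence.

We remove all three hypotheses and replace the limit by a complete expansion. Consider any globally hyperbolic spacetime of dimension $d$, any quasifree Hadamard state, any polynomial interaction, and any compactly supported $f\geq0$ equal to $1$ near $\supp V$. We show that the term of order $l$ in the coupling satisfies
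\[
\Gamma^{(1)}_k(\phi)\big|_{\text{order }l}\sim\sum_{a,b}k^a(\log k)^b\,\Gamma_{l,a,b}^{(1)}(\phi)
\]
in $C^\infty$, once both sides are averaged over a window of scales of width at least $k^\epsilon$ (Theorem \ref{thm:expansion}). The functionals $\Gamma_{l,a,b}$ are local and depend neither on $\omega$ nor on $f$. Under the hypotheses of \cite{DDPR} the expansion holds without averaging. As a consequence, there are unique local counterterms for which \eqref{eq:limit} holds in the same sense (Theorem \ref{thm:limit}). Up to logarithms, the error is $k^{-2}$ for even $d$ and $k^{-1}$ for odd $d$.

These statements are sharp in the following respects.
\begin{itemize}
\item The two rates are attained by the quartic interaction (Proposition \ref{prop:quartic}).
\item The counterterms are necessary. For the quartic interaction and $d\geq2$, the limit \eqref{eq:limit} fails without them at first order, even for the Minkowski vacuum. Thus \cite[Theorem 3.8]{DDPR} requires a correction, which Theorem \ref{thm:limit} provides.
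\item The average is necessary. On a flat spacetime there are a cutoff and two states whose effective actions differ by more than any power of $k$ along a sequence of scales (Theorem \ref{thm:resonance}).
\end{itemize}

That a mass-like regulator calls for $k$-dependent counterterms is familiar in physics \cite{RW,Br}. So is the locality of the effects of heavy fields \cite{DeW,AC}. Rigorous Lorentzian expansions of a single propagator are known under assumptions on the spacetime at infinity \cite{DW,Zei}. Here there are no such assumptions, and all loop orders are treated.

The proof has two parts. First, positivity of $\omega$ makes the regularised propagators holomorphic in the half-plane $\im k^2<0$. Combined with propagation of singularities, this forces every state-dependent contribution to oscillate in $k$ with frequencies of one sign. Products of such contributions still oscillate, so an average removes them. The use of an average is modelled on the theory of the spectral function \cite{Ho68}.

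Second, the remaining graphs are expanded in the proper-time representation. We use the analytic renormalization of Speer \cite{Spe}, with Hepp sectors and spanning trees as in the Riemannian work of Dang and Zhang \cite{DaZ}. Other Lorentzian analytic schemes appear in \cite{Dan,GHP}. In place of the Gaussian decay of the heat kernel, we integrate by parts along a vector field $Y$ for which $\mathcal L_Yg$ is positive definite.

Section \ref{sec:setting} defines $\Gamma_k^{(1)}$ for every $k>0$. Section \ref{sec:micro} studies the propagators, and Section \ref{sec:graphs} the graphs. The classical limit is proved in Section \ref{sec:limit}, and the examples are given in Section \ref{sec:examples}. Section \ref{sec:concl} lists what remains open. Two technical proofs are deferred to the appendix.

\section{Functional renormalization in pAQFT}\label{sec:setting}

\subsection{States and interactions}

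We follow the conventions of \cite{DDPR}. Let $(\M,g)$ be globally hyperbolic, of dimension $d\geq1$ and signature $-+\dots+$, with a Cauchy time function $t$. Let $P_0=\square-m^2-\xi R$. We write $\overline V_+$ for the cone of covectors $p$ such that $g^{-1}p$ is zero or future-directed causal, and $\overline V_-=-\overline V_+$. Kernels are identified with operators through the volume form.

Let $\omega$ be a quasifree Hadamard state with two-point function $\Delta_+$, and put
\[
\Delta_-(x,y)=\Delta_+(y,x),\qquad \Delta_F=\Delta_++i\Delta_A=\Delta_-+i\Delta_R,\qquad P_0\Delta_F=i\delta .
\]
We use three standard facts.
\begin{itemize}
\item On $\WF(\Delta_+)$ the first covector lies in $\overline V_+\setminus0$ and the second in $\overline V_-\setminus0$ \cite{Rad}.
\item $\Delta_F$ is a Feynman parametrix \cite{Rad}, so it maps $H^r_{\mathrm c}$ continuously to $H^{r+1}_{\mathrm{loc}}$ \cite[Theorem 6.5.3]{DH}.
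\item The coefficients of $S(V)^{-1}$ are polynomial microcausal functionals \cite{BF,HW}. That is, their $r$-th derivatives are compactly supported distributions whose wave front sets avoid $\overline V_+^r\cup\overline V_-^r$. We call such distributions microcausal too.
\end{itemize}

Let $0\leq f\in C_{\mathrm c}^\infty(\M)$, and let $\cO$ be the interior of $\{f=1\}$. By a \textbf{local functional} we mean the integral of a polynomial in $\chi$ and its derivatives with coefficients in $C^\infty_{\mathrm c}(\cO)$. An \textbf{interaction} is a formal series $V=\sum_{l\geq1}\lambda^lV_l$, where each $V_l$ is a finite sum of local functionals multiplied by $k^a(\log k)^b$ with $a,b\in\mathbb N_0$. We allow this dependence on $k$ in order to include counterterms.

\subsection{Regularised propagators}

Since $k$ will be large, $Q_k$ has to be treated exactly. Put $z=k^2$ and $A=\sqrt f\,\Delta_F\sqrt f$. The proof below uses a positivity argument of the kind familiar from the Feynman problem, see \cite{GW}.

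\begin{proposition}\label{prop:inverse}
The operator $1+izA$ is invertible on $L^2(\M)$ whenever $\im z\leq0$. The operator
\[
\Theta=-iz\sqrt f\,(1+izA)^{-1}\sqrt f
\]
is holomorphic in $z$ near this closed half-plane, and $\|\Theta\|\leq\|f\|_\infty|z|^2/|\im z|$ for $\im z<0$.
\end{proposition}

\begin{proof}
By Rellich's theorem $A$ is compact. Since $\Delta_R+\Delta_A$ is real and symmetric, $A+A^*=\sqrt f(\Delta_++\Delta_-)\sqrt f\geq0$. For $\im z<0$ we write $1+izA=iz((iz)^{-1}+A)$. As $\re\,(iz)^{-1}=|\im z|/|z|^2$, invertibility and the bound follow.

For real $z\neq0$ it suffices to prove injectivity. Let $(1+izA)\psi=0$ and $v=\sqrt f\psi$. Then $v=-izf\Delta_Fv$, so $v\in C_{\mathrm c}^\infty$ by iteration. Moreover $\re\langle\psi,A\psi\rangle=0$. Both $\Delta_+$ and $\Delta_-$ are positive, so the Cauchy--Schwarz inequality gives $\Delta_\pm v=0$. Hence $\Delta_Fv=i\Delta_Av$ vanishes in the far future. It also solves $(P_0-zf)\Delta_Fv=0$, so it vanishes everywhere. Thus $\psi=-iz\sqrt f\Delta_Fv=0$.
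\end{proof}

Summing the insertions of $Q_k$ in \eqref{eq:Z} produces three kinds of lines:
\begin{equation}\label{eq:lines}
G=\Delta_F+\Delta_F\Theta\Delta_F,\qquad K=\Delta_++\Delta_+\Theta\Delta_F,\qquad B=\Delta_+\Theta\Delta_- .
\end{equation}
The symmetric kernel $G$ joins two vertices of the second factor in \eqref{eq:Z}. The kernel $K$ joins $S(V)^{-1}$ to such a vertex, and $B$ joins $S(V)^{-1}$ to itself. From $\Theta=-izf(1+\Delta_F\Theta)=-iz(1+\Theta\Delta_F)f$ we get
\begin{equation}\label{eq:eom}
(P_0-zf)G=i\delta,\qquad K(P_0-zf)=0,\qquad (1+\Theta\Delta_F)(1+izf\Delta_F)=1 .
\end{equation}

\begin{remark}
The Taylor series of $G$ in $z$ is the series of \cite[Proposition 5.1]{DDPR}. In that paper it is identified with the Feynman propagator of the state transported by the classical M\o ller map. For compactly supported $f$ the two differ, at first order by $-iz\Delta_-f\Delta_+$. We use $G$, because it is the kernel that \eqref{eq:Z} produces.
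\end{remark}

\subsection{The average effective action}

Represent $S(V)^{-1}$ in the algebra whose product is built from $\Delta_+$. By Wick's theorem, the normalised expectation value of a local insertion $F$ in \eqref{eq:Z} is $\langle F\rangle_j=\mathcal Z(Fe^{iV})/\mathcal Z(e^{iV})$, where
\begin{equation}\label{eq:wick}
\mathcal Z(X)=e^{\frac12\langle B,\delta_-^2\rangle+\langle K,\delta_-\delta_+\rangle+\frac12\langle G,\delta_+^2\rangle}\,S(V)^{-1}(\chi_-)\,X(\chi_+)\Big|_{\chi_-=iKj,\ \chi_+=iGj}
\end{equation}
and $\delta_\pm=\delta/\delta\chi_\pm$. The common factor $\omega(S(Q_k+J))$ has been cancelled. Products of $G$ at coinciding points are renormalized in Section \ref{sec:graphs}.

As in \cite[Proposition 3.5]{DDPR}, let $\phi=i\Delta_F\tilde\jmath$ with $\tilde\jmath\in C_{\mathrm c}^\infty(\M)$. Every test function has this form. As in the proof of \cite[Theorem 3.8]{DDPR}, $\Gamma_k^{(1)}$ is determined by the quantum equation of motion,
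\begin{equation}\label{eq:qeom}
\Gamma_k^{(1)}(\phi)=P_0\phi+u,\qquad u=\langle V^{(1)}\rangle_j,\qquad j=-(P_0-zf)\phi-u .
\end{equation}
By \eqref{eq:eom}, the arguments in \eqref{eq:wick} are then
\begin{equation}\label{eq:args}
\chi_+=\phi-iGu,\qquad \chi_-=i\Delta_+\tilde\jmath-iKu .
\end{equation}
This determines $u=\sum_{l\geq1}\lambda^lu_l$ recursively, for every $k>0$.

We treat two settings together.
\begin{enumerate}[(A)]
\item The general setting just described.
\item The setting of \cite[Theorem 3.8]{DDPR}. Here $\M=\mathbb R\times\Sigma$ is ultrastatic with bounded curvature, and the adiabatic limit is taken in the ground state. We understand this limit in the usual Gell-Mann--Low form: $f=1$, $\cO=\M$, $K=B=0$, and for large $k$
\[
G=\frac{e^{-i\Omega_k|t-t'|}}{2\Omega_k},\qquad \Omega_k=(-\Delta_\Sigma+m^2+\xi R+k^2)^{1/2}.
\]
The factor $S(V)^{-1}$ cancels, $\chi_+=\phi-iGu$, and $\phi$ may be any smooth function.
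\end{enumerate}

Let $\rho\in C_{\mathrm c}^\infty(-1,1)$ have integral $1$, let $0<\epsilon<1$, and let $\Lambda^\epsilon\leq\ell(\Lambda)\leq\Lambda/2$. The \textbf{average} of a family $v_k$ at scale $\Lambda$ is $\int\rho(y)\,v_{\Lambda+\ell y}\,\dd y$. We write $v_k=\Oav(r(k))$ if the average is $O(r(\Lambda))$ for every such $\rho$, $\epsilon$ and $\ell$. For functions on $\M$, both $O$ and $\Oav$ refer to all seminorms of $C^\infty(\M)$.

\begin{remark}
Some restriction on the Hadamard state is needed for $\Gamma_k$ to exist. Shifting $\omega$ by a real smooth solution $v$ multiplies $\omega(S(Q_k))$ by $\exp\frac12\langle v,\Theta v\rangle$. For small $k$ and suitable $v$ this factor is negative. A mixture of the two states is then a Hadamard state with $Z_k(0)=0$ at $\lambda=0$.
\end{remark}

\section{Microlocal properties of the propagators}\label{sec:micro}

\subsection{Wave front sets with a large parameter}

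A family of distributions $v=(v_\Lambda)$, $\Lambda\geq\Lambda_0>0$, is \textbf{tempered} if $\widehat{\varphi v_\Lambda}(p)$ is polynomially bounded in $|p|+\Lambda$ for each coordinate cutoff $\varphi$. Its wave front set consists of points $(x,p,\kappa)$ with $\kappa\geq0$ and $(p,\kappa)\neq0$. Such a point lies outside $\WF(v)$ if, for some $\varphi$ with $\varphi(x)\neq0$, the function $\widehat{\varphi v_\Lambda}(p')$ decreases rapidly for $(p',\Lambda)$ in a conic neighbourhood of $(p,\kappa)$.

This is the semiclassical wave front set for $h=1/\Lambda$, and $\kappa=0$ is fibre infinity. The ordinary wave front set of each $v_\Lambda$ is contained in the part $\kappa=0$. If $v$ does not depend on $\Lambda$, then on $\WF(v)$ the covector $p$ is zero or belongs to the ordinary wave front set.

We use the elliptic and propagation theorems \cite[Sections E.2 and E.4]{DyZ} in the following form. \emph{Let $P$ be a semiclassical differential operator with real principal symbol $q$, written as a homogeneous function of $(p,\kappa)$, and let $v$ be tempered. Outside $\WF(Pv)$, the set $\WF(v)$ is contained in $\{q=0\}$ and is invariant under the Hamilton flow of $q$ at fixed $\kappa$.} The other rules we need are proved in the appendix.

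\begin{lemma}\label{lem:rules}
\begin{enumerate}[(i)]
\item Let $v,v'$ be tempered. Suppose there is no $(x,p,0)\in\WF(v)$ with $(x,-p,0)\in\WF(v')$. Then $vv'$ is tempered. Every point of $\WF(vv')$ has the form $(x,p+p',\kappa)$, where $(x,p,\kappa)\in\WF(v)$ or $(p,\kappa)=0$, and likewise for $p'$ and $v'$. Integration over a compactly supported variable retains only points whose covector in that variable is zero.
\item Suppose that, in one variable $\theta$, the family $v$ extends continuously to a holomorphic function on a strip below the real axis, and that $|\im\theta|\,v$ is tempered uniformly in $\theta$. Then $v$ is tempered, and the covector $\zeta$ dual to $\theta$ satisfies $\zeta\leq0$ on $\WF(v)$.
\item If $v(x',y)$ is tempered and compactly supported in $x'$, then the first covector on $\WF(\Delta_\pm v)$ lies in $\overline V_\pm$.
\end{enumerate}
\end{lemma}

In setting (A) we put $z=\Lambda^2\theta$ and regard $\theta>0$ as an additional coordinate, with dual variable $\zeta$. In setting (B) we put $z=\Lambda^2$. There nothing depends on $\theta$, so $\zeta=0$ on all wave front sets. We write
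\[
\WF_0(v)=\WF(v)\cap\{\zeta=0\}.
\]
A tempered family is \textbf{admissible} if $\zeta\leq0$ on $\WF(v)$. It is \textbf{negligible} if in addition $\WF_0(v)=\emptyset$. Both classes are stable under multiplication by $k^a(\log k)^b$.

\begin{lemma}\label{lem:negligible}
A negligible family of functions on $\M$ is $\Oav(k^{-N})$ in setting (A), and $O(k^{-N})$ in setting (B), for every $N$.
\end{lemma}

\begin{proof}
In (B) the wave front set is empty, which is the claim. In (A) the average is $\int\rho_\Lambda v\,\dd\theta$, where $\rho_\Lambda(\theta)$ is supported in $[1/4,9/4]$ and $\hat\rho_\Lambda(\zeta)=O((1+|\zeta|\ell/\Lambda)^{-N})$. Since $\ell\geq\Lambda^\epsilon$, we have $\zeta=0$ on $\WF(\rho_\Lambda)$. By Lemma \ref{lem:rules}(i), the integral has empty wave front set.
\end{proof}

Finally, a point $(x,p;y,p';\kappa)$ is called \textbf{time-ordered} if $t(x)\neq t(y)$, the covector at the later point lies in $\overline V_+\setminus0$, and the covector at the earlier point lies in $\overline V_-\setminus0$.

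\subsection{The proper-time parametrix}

Let $\sigma$ be Synge's world function near the diagonal. Let $\mathsf a_j(x,y)$ be the DeWitt coefficients of $P_0$ \cite{DeW}. They are smooth and real, $\mathsf a_0(x,x)=1$, and they are symmetric \cite{Mor}. By Borel's lemma there is a smooth function $\mathsf a(x,y,\alpha)$, symmetric in $x,y$ and zero for $\alpha\geq1$, with Taylor series $\sum_j\mathsf a_j(i\alpha)^j$ at $\alpha=0$. Put
\begin{equation}\label{eq:H}
U_\alpha=i(4\pi i\alpha)^{-d/2}e^{i\sigma/2\alpha}\,\mathsf a,\qquad H^s=\int_0^\infty(i\alpha)^se^{-iz\alpha}U_\alpha\,\dd\alpha,\qquad H=H^0 .
\end{equation}
By stationary phase, $U_\alpha\to\delta$ as $\alpha\to0$, as an operator on smooth functions. Hence $H^s$ is a holomorphic family of such operators for $\re s>-1$. It is admissible by Lemma \ref{lem:rules}(ii). For large $\re s$ its kernel has as many continuous derivatives as we wish.

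The transport equations for the $\mathsf a_j$ say that $(\partial_\alpha-iP_0)U_\alpha$ is smooth and vanishes to infinite order at $\alpha=0$. Integrating by parts in $\alpha$, we obtain
\begin{equation}\label{eq:param}
\WF\big((P_0-z)H-i\delta\big)=\emptyset .
\end{equation}

\begin{lemma}\label{lem:Hoff}
Off the diagonal, $H^s$ is entire in $s$ and admissible, and $\WF_0(H^s)$ consists of time-ordered points. The estimates are locally uniform in $s$.
\end{lemma}

\begin{proof}
Off the diagonal $\dd\sigma\neq0$, so $U_\alpha=O(\alpha^\infty)$ as a distribution. This gives the first two claims.

The localised Fourier transform of $H^s$ has phase $\Psi=\sigma/2\alpha-z\alpha-p\cdot x-p'\cdot y$. Put $\beta_1=1/2\alpha$ and $\beta_2=z\alpha$, so that $k^2=2\beta_1\beta_2$. Then
\[
|\dd_{x,y}\Psi|+|\alpha\partial_\alpha\Psi|=|\beta_1\dd\sigma-(p,p')|+|\beta_1\sigma+\beta_2| .
\]
The right-hand side is a homogeneous function of $(\beta_1,\beta_2,p,p')\neq0$, with $\beta_1,\beta_2\geq0$. It vanishes only if $\beta_1>0$, $\sigma\leq0$ and $(p,p')=\beta_1\dd\sigma$, and such points are time-ordered. By compactness, it is at least $c(\beta_1+\beta_2+|p|+|p'|)$ when $(x,p;y,p';k)$ lies in a small conic neighbourhood of a point that is not time-ordered.

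All derivatives of $\Psi$ with respect to $x$, $y$ and $\log\alpha$ are bounded by a multiple of the same sum. Since $\beta_1+\beta_2\geq k$, repeated integration by parts gives rapid decrease in $k+|p|+|p'|$, locally uniformly in $\theta$ and $s$.
\end{proof}

\subsection{Dependence on the state}

Near the diagonal, the dependence of $G$ on $\omega$ and $f$ is contained in $D=G-H$.

\begin{proposition}\label{prop:WF}
In both settings $G$, $K$ and $B$ are admissible, and the following hold.
\begin{enumerate}[(i)]
\item Over $\cO\times\cO$ and off the diagonal, $\WF_0(G)$ consists of time-ordered points.
\item $\WF_0(D)$ has no point over the diagonal of $\cO\times\cO$.
\item Over $\M\times\cO$, the first covector on $\WF_0(K)$ lies in $\overline V_+\setminus0$. Both covectors on $\WF_0(B)$ lie in $\overline V_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Setting (A), parts (i) and (iii).} Admissibility follows from Proposition \ref{prop:inverse} and Lemma \ref{lem:rules}(ii). The principal symbol of $P_0-zf$ is
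\[
q=-g^{-1}(p,p)-\kappa^2\theta f,
\]
and along its Hamilton flow $\dot\zeta=\kappa^2f$. Suppose that an admissible family solves the homogeneous equation near a point of $\cO$, up to a term with empty wave front set. Then
\begin{equation}\label{eq:key}
\kappa=0\quad\text{on }\WF_0\text{ over that point},
\end{equation}
since otherwise the flow would produce points with $\zeta>0$. For $\kappa=0$ the flow is the null geodesic flow, and it preserves $\zeta=0$.

Take a point of $\WF_0(G)$ with $x\neq y$ in $\cO$. By \eqref{eq:key}, $\kappa=0$. By symmetry we may assume $p\neq0$, and then $p$ is null. If $p\in\overline V_-$, move $x$ to the future along its null geodesic. By global hyperbolicity it eventually leaves $J^-(\supp f)$. There $G=\Delta_+(1+\Theta\Delta_F)$, and Lemma \ref{lem:rules}(iii) excludes $p\in\overline V_-\setminus0$. So the flow has met $\WF(\delta)$, where $x=y$ and $p+p'=0$. The initial point is therefore time-ordered. If $p\in\overline V_+$, move $x$ to the past, where $G=\Delta_-(1+\Theta\Delta_F)$, and argue in the same way. This proves (i).

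Lemma \ref{lem:rules}(iii) gives the claim for $B$, and gives $p\in\overline V_+$ for $K$. Suppose that $p=0$ at a point of $\WF_0(K)$ with $y\in\cO$. By \eqref{eq:eom} and \eqref{eq:key}, $\kappa=0$, the covector $p'\neq0$ is null, and $y$ can be moved along a whole null geodesic. In the far past $K=(1+\Delta_+\Theta)\Delta_+$, so $p'\in\overline V_-$. In the far future $K=\Delta_++\Delta_+\Theta\Delta_-$. The first term has no wave front point with $p=0\neq p'$, so $p'\in\overline V_+$. This contradiction proves (iii).

\emph{Setting (B), parts (i) and (iii).} Part (iii) is trivial. The kernel $G_+=e^{-i\Omega_k(t-t')}/2\Omega_k$ is a bounded holomorphic function of $t$ in the lower half-plane, with values in the operators on $L^2(\Sigma)$. It is annihilated by $\partial_t+\partial_{t'}$. Hence $p_0=-p_0'\leq0$ on $\WF(G_+)$. It is also a bisolution, so $g^{-1}(p,p)=g^{-1}(p',p')=-\kappa^2$. Together these give $p\in\overline V_+\setminus0$ and $p'\in\overline V_-\setminus0$. Now $G(x,y)=G_+(x,y)$ for $x\notin J^-(y)$, and $G(x,y)=G_+(y,x)$ for $x\notin J^+(y)$. At spacelike separation both identities hold, so the wave front set is empty there. Part (i) follows.

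\emph{Part (ii).} By \eqref{eq:param}, $D$ is a symmetric admissible bisolution, up to empty wave front set. Take a point of $\WF_0(D)$ over the diagonal. Both covectors are characteristic, so one of them, say $p$, is nonzero and causal. The flow in $x$ preserves $\zeta=0$; in (A) this is because of \eqref{eq:key}. Move $x$ slightly to the future if $p\in\overline V_-$, and slightly to the past otherwise. We obtain a point of $\WF_0(D)$ off the diagonal that is not time-ordered. This contradicts (i) and Lemma \ref{lem:Hoff}.
\end{proof}

\section{Renormalized graphs}\label{sec:graphs}

\subsection{Graphs built from the parametrix}

We first recall Speer's evaluator \cite{Spe}. For $s\in\mathbb C^E$, let $\Pi(s)$ be the product of the sums $\sum_{e\in E'}s_e$ over all nonempty sets $E'$ of indices. Suppose $\Pi F$ is holomorphic near $0$. We define $\cE F$ as the mean of $F$ over a small torus $|s_{\pi(e)}|=\varepsilon3^{-e}$, averaged over all permutations $\pi$.

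By Cauchy's theorem the radii may be varied, as long as each exceeds the sum of the smaller ones. Therefore $\cE$ is multiplicative on functions of disjoint sets of variables. It equals $F(0)$ for holomorphic $F$, and it is real if $F$ is real for real $s$. Put $s_*=\sum_es_e$. Letting $\varepsilon\to0$ shows that $\cE[s_*^bF]=0$ for $b>\deg\Pi$, so $\cE[k^{-2s_*}F]$ is a polynomial in $\log k$.

Let $\gamma$ be a connected graph with vertices $x_1,\dots,x_n$, with $E\geq1$ edges and $L=E-n+1$ loops. Multiple edges and self-lines are allowed. The endpoints of the edge $e$ are denoted by $x_e^\pm$. Near the total diagonal and for large $\re s_e$, put
\[
\cH_\gamma^s=\prod_eH^{s_e}(x_e^+,x_e^-).
\]
The factors may carry derivatives, $\nu$ in total.

\begin{proposition}\label{prop:local}
\begin{enumerate}[(i)]
\item $\cH^s_\gamma$ extends meromorphically to $\mathbb C^E$, and $\Pi\cH_\gamma^s$ is holomorphic near $0$. Away from the poles, and locally uniformly in $s$, it is admissible and $p_1+\dots+p_n=0$ on its wave front set over the total diagonal. These two properties also hold for $\cH_\gamma=\cE\cH_\gamma^s$.
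\item For $\psi$ smooth and compactly supported sufficiently near the total diagonal, there is an asymptotic expansion in $C^\infty$, without averaging,
\[
i^{n-1}\int\cH_\gamma\,\psi\,\dd x_2\cdots\dd x_n\sim\sum_{a,b}k^a(\log k)^b\,(\mathcal D_{ab}\psi)(x_1,\dots,x_1).
\]
For each integer $a$, finitely many $b$ occur. The $\mathcal D_{ab}$ are real differential operators, determined at $x_1$ by $m$, $\xi$ and a finite jet of $g$. They vanish unless
\begin{equation}\label{eq:count}
a\equiv dL\pmod2,\qquad a+\operatorname{ord}\mathcal D_{ab}\leq dL-2E+\nu .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We work in a small coordinate ball. Carrying out the derivatives in \eqref{eq:H} gives finitely many terms with extra factors $\prod_e(i\alpha_e)^{-c_e}(x_e^+-x_e^-)^{\beta_e}$. Here $2c-|\beta|\leq\nu$, where $c=\sum c_e$ and $|\beta|=\sum|\beta_e|$. The new amplitudes again have real Taylor coefficients in the variables $i\alpha_e$. We treat one such term.

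(i) Pair it with $\psi e^{-ip\cdot x}$, and split the $\alpha$-integral according to the order of the $\alpha_e$. In the sector $\alpha_1\geq\dots\geq\alpha_E$ put $\sqrt{\alpha_e}=r_1\cdots r_e$. By Lemma \ref{lem:sector}, this sector contributes
\[
i^{s_*}\int_{[0,1]^E}\prod_er_e^{2(s_e+\dots+s_E)+n_e}\,e^{-iz\sum\alpha_e}F(r,p)\,\dd r
\]
with integers $n_e$ and a smooth function $F$. Integration by parts in the $r_e$ gives the continuation, with simple poles on hyperplanes $2(s_e+\dots+s_E)\in\mathbb Z$. It involves finitely many derivatives of $e^{-iz\sum\alpha_e}F$. The result is thus entire in $z$, and polynomially bounded in $(z,p)$ for $\im z\leq0$. Admissibility follows from Lemma \ref{lem:rules}(ii). The restriction on the wave front set follows from the rapid decrease in Lemma \ref{lem:sector}.

(ii) Take $p=(p_1,0,\dots,0)$ in Lemma \ref{lem:sector} and invert the Fourier transform in $p_1$. This shows that the integral over $x_2,\dots,x_n$ alone, normalised as in that lemma, is smooth in $(r,x_1)$. Replace $r_1$ by
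\[
\tau=\sum_e\alpha_e=r_1^2(1+r_2^2+r_2^2r_3^2+\cdots),
\]
and integrate over $r_2,\dots,r_E$. With $\delta_\gamma=dL-2E+2c$, the contribution to $i^{n-1}\int\cH_\gamma^s\psi$ becomes
\begin{equation}\label{eq:tau}
\int_0^\infty i\,\dd\tau\,(i\tau)^{s_*-\delta_\gamma/2-1}e^{-iz\tau}\,\mathsf F(\sqrt\tau,x_1,s).
\end{equation}
The function $\mathsf F$ is smooth and compactly supported in its first two arguments, and meromorphic in $s$.

To identify its Taylor series at $\tau=0$, fix $r_2,\dots,r_E>0$. The phase $\sum_e\sigma(x_e^+,x_e^-)/2\alpha_e$ is then $\tau^{-1}$ times a fixed function of $x$. By \eqref{eq:Y}, it has no critical point off the total diagonal. On the diagonal, its Hessian in $x_2,\dots,x_n$ is the tensor product of a positive definite matrix with $g$, because $\gamma$ is connected. The signature is $(n-1)(d-2)$.

Stationary phase \cite[Theorem 7.7.5]{Ho} therefore gives $(-i)^{n-1}(i\tau)^{d(n-1)/2}$ times a power series in $i\tau$. Its $j$-th coefficient is a real differential operator applied to $\psi$ on the diagonal, determined by finite jets of $\sigma$ and the DeWitt coefficients. Its order is at most $2j-|\beta|$, since $|\beta|$ derivatives must fall on the factors $(x_e^+-x_e^-)^{\beta_e}$. These properties survive the integration over $r_2,\dots,r_E$ for large real $s_e$, and then the continuation in $s$. Hence $\mathsf F$ is smooth in $\tau$, and $\mathsf F\sim\sum_j(i\tau)^j\mathsf F_j(x_1,s)$ with coefficients of the kind just described.

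The Fourier integral \eqref{eq:tau} now has the expansion
\[
\sum_{j\geq0}\Gamma(s_*-\delta_\gamma/2+j)\,k^{\delta_\gamma-2j-2s_*}\,\mathsf F_j(x_1,s),
\]
uniformly on the tori defining $\cE$ and with all derivatives in $x_1$. Here $\Gamma(\cdot)$ is Euler's function. Applying $\cE$ proves (ii), with $a=\delta_\gamma-2j$.
\end{proof}

For a polygon with $n$ vertices and $\nu=0$, the leading stationary phase term is a convolution of flat Gaussians. The leading term in (ii) is then $\psi(x_1,\dots,x_1)$ times
\begin{equation}\label{eq:polygon}
(4\pi)^{-d/2}\,\cE\bigg[\frac{\prod_e\Gamma(1+s_e)}{\Gamma(n+s_*)}\,\Gamma\Big(n+s_*-\frac d2\Big)k^{d-2n-2s_*}\bigg].
\end{equation}

\subsection{Time-ordered products}

Fix a configuration $(x_1,\dots,x_n)\in\cO^n$, and group coinciding points into \textbf{clusters}. Near this configuration we consider products of the following factors, possibly differentiated:
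\begin{enumerate}[(a)]
\item amplitudes $\cH_{\gamma'}^s$ or $\cH_{\gamma'}$ of connected graphs with disjoint vertex sets, each inside a cluster;
\item lines $D(x_i,x_j)$ inside a cluster;
\item admissible lines between different clusters whose $\WF_0$ is time-ordered;
\item microcausal distributions, independent of $k$, in further variables $y_1,y_2,\dots\in\M$, together with lines $K(y_i,x_j)$ and $B(y_i,y_j)$. Each $y_i$ occurs in exactly one distribution and at exactly one end of one line.
\end{enumerate}

\begin{lemma}\label{lem:product}
Such a product exists and is admissible. Suppose that a point of its $\WF_0$ over the configuration has zero covector at every variable other than $x_1$. Then $\kappa>0$, and the product contains no line $K$ and no line of type (b) or (c).
\end{lemma}

\begin{proof}
For each factor choose a wave front point, with a common value of $\kappa$; if $\kappa=0$, zero is also allowed. Assume that the covectors add up to zero in $\theta$ and in every variable other than $x_1$. All factors are admissible, so each has $\zeta=0$.

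By Proposition \ref{prop:WF}(iii), the lines have covectors in $\overline V_+$ at the $y_i$. The microcausal distributions thus have all their covectors in $\overline V_-$, so these covectors vanish. Hence the lines also have zero covectors at the $y_i$. By Proposition \ref{prop:WF}, every line $K$ or $D$ has been assigned zero, with $\kappa=0$.

Suppose that some lines of type (c) have been assigned a wave front point. Among their endpoints take an earliest and a latest one. These lie in different clusters, so one of the two clusters does not contain $x_1$. Add up all covectors in that cluster. The factors (a) contribute zero, by Proposition \ref{prop:local}(i). The lines (c) contribute nonzero covectors from a single cone $\overline V_\pm$. The sum cannot vanish, which is a contradiction. So the lines (c) have also been assigned zero, with $\kappa=0$.

The factors (a) depend on disjoint sets of points. Their covectors therefore vanish at $x_2,\dots,x_n$, and then also at $x_1$, since they sum to zero. Thus all chosen covectors vanish. Taking $\kappa=0$, we see that Lemma \ref{lem:rules}(i) applies to the product and to all partial products. That lemma now gives both claims.
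\end{proof}

For fixed $\Lambda$, each factor is smooth in $\theta$ with values in distributions of a fixed local order. Its ordinary wave front set therefore has $\zeta=0$. Restriction to fixed $\theta$ commutes with the products, so they agree with the products taken at fixed $k$. By Lemma \ref{lem:product}, integrating such a product against a test function in all variables but $x_1$ gives a smooth function of $x_1$ and $k$.

Let $\vartheta$ be a symmetric cutoff, equal to $1$ near the diagonal and supported where $H$ is defined. Put
\[
G^s=(G-\vartheta H)+\vartheta H^s .
\]
Products of the lines $G-\vartheta H$ exist by Lemma \ref{lem:product}, and $\vartheta H^s$ is highly differentiable for large $\re s$. Hence, for any graph $\gamma$, the product $\prod_eG^{s_e}(x_e^+,x_e^-)$ is defined for large $\re s_e$ on each relatively compact part of $\cO^n$.

Near a configuration, let $E_0$ be the set of edges inside clusters, and write $G^{s_e}=H^{s_e}+D$ for $e\in E_0$. Proposition \ref{prop:local} and Lemmas \ref{lem:Hoff} and \ref{lem:product} then give a meromorphic continuation in $s$. We define the \textbf{renormalized amplitude} by $\cA_\gamma=\cE\prod_eG^{s_e}$. Since $\cE$ is multiplicative, near the configuration we have
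\begin{equation}\label{eq:cluster}
\cA_\gamma=\sum_{E'\subset E_0}\ \prod_{\gamma'}\cH_{\gamma'}\prod_{e\in E_0\setminus E'}D(x_e^+,x_e^-)\prod_{e\notin E_0}G(x_e^+,x_e^-),
\end{equation}
where $\gamma'$ runs over the connected components of $E'$.

Formula \eqref{eq:cluster} shows that these amplitudes satisfy causal factorization, and that a smooth change of $G$ acts on them by Wick's theorem. The prescription commutes with derivatives. Another choice of $\mathsf a$ or $\vartheta$ changes $G^s$ near the diagonal by a smooth kernel vanishing at $s=0$, and so has no effect. We thus have time-ordered products whose renormalization is independent of the state and uses only the local geometry. These are the products used in \eqref{eq:wick}.

A finite renormalization amounts to a change of $V$. Our class of interactions allows all finite renormalizations that are polynomial in the mass squared and the curvature, which is the freedom classified in \cite{HW}. For the factor $S(V)^{-1}$, any prescription independent of $k$ may be used.

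\section{Classical limit}\label{sec:limit}

\subsection{Expansion of the average effective action}

\begin{theorem}\label{thm:expansion}
Let $V$ be an interaction, and write $\Gamma_k^{(1)}(\phi)=P_0\phi+\sum_{l\geq1}\lambda^lu_l$. For each $l$ there are local functionals $\Gamma_{l,a,b}$, with $a\in\mathbb Z$ bounded above and finitely many $b\in\mathbb N_0$ for each $a$, such that for every $\phi$ and every $N$
\[
u_l-\sum_{a\geq-N}\sum_bk^a(\log k)^b\,\Gamma_{l,a,b}^{(1)}(\phi)=
\begin{cases}\Oav(k^{-N})&\text{in setting (A)},\\ O(k^{-N})&\text{in setting (B)}.\end{cases}
\]
The value of $\Gamma_{l,a,b}^{(1)}(\phi)$ at $x$ is determined by $m$, $\xi$ and finite jets at $x$ of $\phi$, $g$ and the coefficients of $V$. It is the same for all $\omega$ and $f$, and in both settings. The functionals are real if $V$ is real.
\end{theorem}

\begin{proof}
Expand \eqref{eq:wick}--\eqref{eq:args} in $\lambda$. Each step of the recursion attaches an earlier diagram, at its marked vertex, by a single line $G$ or $K$. The earlier diagram is smooth in its marked vertex, and $G^s$ is holomorphic at $s=0$ as an operator on test functions. Since $\cE$ is multiplicative, the result is the renormalized amplitude of the combined graph.

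Thus $u_l(x_1)$ is a finite sum of diagrams, with coefficients $k^a(\log k)^b$. Each diagram is a product of an amplitude $\cA_\gamma$, factors of type (d), and a test function independent of $k$, integrated over all variables but $x_1$. By \eqref{eq:cluster} and Lemma \ref{lem:product}, every diagram containing a line $K$ is negligible.

The remaining diagrams are obtained by omitting the lines $K$. Then the factor coming from $S(V)^{-1}$ cancels in $\langle V^{(1)}\rangle_j$. Their sum $u'$ therefore solves
\[
u'=\mathcal W^{(1)}(\phi-iGu').
\]
Here $\mathcal W$ is the sum of the connected graphs with vertices $V$ and lines $G$. A graph with $n$ vertices is weighted by $i^{n-1}$ and its symmetry factor.

Let $\mathcal U$ be the corresponding sum over connected graphs without bridges. A connected graph with a marked vertex consists of a bridgeless graph containing that vertex, to which marked connected graphs are attached by single lines. Hence $\mathcal W^{(1)}(\chi)=\mathcal U^{(1)}(\chi+iG\mathcal W^{(1)}(\chi))$. Setting $\chi=\phi-iGu'$ gives $u'=\mathcal U^{(1)}(\phi)$.

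Let $\gamma$ be one of these graphs with at least one edge, and apply a partition of unity on $\cO^n$. Off the total diagonal, some edge joins two clusters, because $\gamma$ is connected. That contribution is negligible by Lemma \ref{lem:product}. Near the total diagonal, every term of \eqref{eq:cluster} containing a line $D$ is negligible, by the same lemma and because wave front sets are closed. The only term left is $\cH_\gamma$, which is expanded in Proposition \ref{prop:local}(ii). Lemma \ref{lem:negligible} bounds the negligible terms.

The same argument expands $\mathcal U(\phi)$, and its coefficients are local functionals $\Gamma_{l,a,b}$. Each order of $\mathcal U$ is a polynomial in $\phi$. By uniqueness of asymptotic expansions, the coefficients of $\mathcal U^{(1)}$ are the derivatives of those of $\mathcal U$. Their remaining properties are given by Proposition \ref{prop:local}(ii).
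\end{proof}

\subsection{Counterterms}

A term $k^a(\log k)^b$ times a monomial with $r$ fields and $\nu$ derivatives has \textbf{dimension} $a+r(d-2)/2+\nu$.

\begin{theorem}\label{thm:limit}
Let $V$ be a real interaction independent of $k$, and let $I=I_0+V$. There is an interaction $V_k$, unique up to field-independent terms, whose average effective action satisfies \eqref{eq:limit} at each order in $\lambda$: on average in setting (A), and as an ordinary limit in setting (B). It is real and independent of $\omega$ and $f$. At order $l$ there is an integer $b_l$ such that
\[
\Gamma_k^{(1)}(\phi)-I^{(1)}(\phi)=\Oav\big(k^{-\eta}(\log k)^{b_l}\big),\qquad
\eta=\begin{cases}2&d\text{ even},\\1&d\text{ odd},\end{cases}
\]
with $O$ in place of $\Oav$ in setting (B). If all terms of $V$ have dimension at most $d$, then so do all terms of $V_k$.
\end{theorem}

\begin{proof}
We work modulo field-independent terms. By Theorem \ref{thm:expansion}, the limit holds if and only if the terms with $a\geq0$ in the expansion of $\mathcal U$ add up to $V$. At order $l$ this condition reads
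\[
V_{k,l}+\mathcal N V_{k,l}+X_l=V_l .
\]
Here $\mathcal N$ collects the terms with $a\geq0$ from graphs with one vertex and at least one self-line. The term $X_l$ collects those from graphs with several vertices, and involves only lower orders of $V_k$. The linear map $\mathcal N$ lowers the degree in the field. The unique solution is therefore the finite sum
\[
V_{k,l}=\sum_{r\geq0}(-\mathcal N)^r(V_l-X_l).
\]
By induction it is real and independent of $\omega$ and $f$.

The remaining terms have $a\leq-1$. If $d$ is even, \eqref{eq:count} shows inductively that only even powers of $k$ occur, so $a\leq-2$.

Finally, consider a graph whose $n$ vertices have dimension at most $d$. Its edges use $2E$ fields and $\nu$ derivatives. By \eqref{eq:count}, the terms of its expansion have dimension at most
\[
nd-(d-2)E-\nu+(dL-2E+\nu)=d .
\]
The last claim follows by induction.
\end{proof}

For the quartic interaction in $d=4$, the counterterms are thus quadratic with at most two derivatives, or quartic without derivatives. Only large $k$ matters in Theorem \ref{thm:limit}, so the counterterms may be switched off near $k=0$.

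\section{Applications}\label{sec:examples}

In this section $V=-\frac\lambda{4!}\int h\chi^4$, with $0\neq h\in C_{\mathrm c}^\infty(\cO)$ real. At first order,
\begin{equation}\label{eq:first}
u_1=-\tfrac16h\phi^3-\tfrac12h\phi\,\cA_\circ,\qquad \cA_\circ(x)=\cE H^s(x,x)+D(x,x).
\end{equation}

\subsection{Counterterms and rates in the quartic model}

\begin{proposition}\label{prop:quartic}
For this interaction, $V_k=V$ if and only if $d=1$. For $d\geq2$ and without counterterms, $u_1$ diverges wherever $h\phi\neq0$, in setting (B) and on average in setting (A). A mass renormalization polynomial in $k^2$ does not remove the divergence. In every dimension, the exponent $\eta$ in Theorem \ref{thm:limit} cannot be increased.
\end{proposition}

\begin{proof}
For $d=1$, \eqref{eq:count} gives $a\leq L-2E<0$ for every graph with an edge. For $d\geq2$, \eqref{eq:polygon} with $n=1$ shows that the leading term of $\cA_\circ$ is
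\[
\frac{\Gamma(1-d/2)}{(4\pi)^{d/2}}\,k^{d-2}\quad(d\text{ odd}),\qquad
\frac{(-1)^{d/2}}{(4\pi)^{d/2}\,\Gamma(d/2)}\,k^{d-2}\log k^2\quad(d\text{ even}).
\]
It diverges, and no polynomial in $k^2$ cancels it.

For the last claim we count degrees in the field. A connected graph whose vertices have degrees $r_1,\dots,r_n$ has degree $\sum_i(r_i-2)+2-2L$. By induction, counterterms of order $l$ have degree at most $2l$. A bridgeless graph of order $l$ with $L\geq1$ has degree at most $2l$, with equality only for the polygon whose vertices are all $V$. Take $l=\lfloor d/2\rfloor+1$, so that $d-2l=-\eta$. By \eqref{eq:polygon}, the part of degree $2l$ of the coefficient of $k^{-\eta}$ is a nonzero multiple of $\int h^l\phi^{2l}$.
\end{proof}

\begin{remark}
The divergence is not an effect of our prescription. For the Minkowski vacuum in even dimension, point splitting gives the same growth $k^{d-2}\log k$, as computed in \cite[Appendix C]{DDPR}. In particular, the convergence $T_kV^{(1)}\to V^{(1)}$ used in the proof of \cite[Theorem 3.8]{DDPR} fails.
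\end{remark}

\subsection{Resonances on a flat spacetime}

Let $\M=\mathbb R\times\mathbb T^{d-1}$ be flat, with a torus of volume $1$, and let $m=1$. For $c=1,2,3$, let $\omega_c$ be the quasifree Hadamard state obtained by adding $\frac{c-1}2\cos(t-t')$ to the two-point function of the ground state. Let $f=f(t)\geq0$ be even, compactly supported and equal to $1$ near $t=0$. Fix a point $x$ with $t(x)=0$ and a test function $\phi$ with $h\phi(x)\neq0$. Put
\[
\mathsf s(k)=\max_{c,c'}\big|u_1[\omega_c](x)-u_1[\omega_{c'}](x)\big| .
\]
The first-order counterterm is quadratic in the field, so it does not affect $\mathsf s(k)$. The cutoff in part (ii) below adapts an idea of Colombini and Spagnolo \cite{CS} from the theory of weakly hyperbolic equations.

\begin{theorem}\label{thm:resonance}
\begin{enumerate}[(i)]
\item For every such $f$, $\limsup_{k\to\infty}k\,\mathsf s(k)>0$. Hence Theorem \ref{thm:expansion} fails in setting (A) without the average.
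\item There is such an $f$ for which $\mathsf s(k)$ is not bounded by any power of $k$. Hence Theorem \ref{thm:limit} also fails in setting (A) without the average.
\end{enumerate}
\end{theorem}

\begin{proof}
The three propagators $G$ differ only in the spatially constant mode. We denote that mode by $g_c(t,t')$. It is the kernel \eqref{eq:lines} for $d=1$ and
\[
\Delta_F=\tfrac12\big(c\cos(t-t')-i\sin|t-t'|\big).
\]
By \eqref{eq:first}, $\mathsf s(k)$ is a positive multiple of $\max|g_c(0,0)-g_{c'}(0,0)|$.

Let $y$ solve $y''+(1+k^2f)y=0$ with $y(0)=1$ and $y'(0)=0$. For large $t$, write $y=\mu_1\cos t+\mu_2\sin t$. The function $v=g_c(\cdot,0)$ is even, solves the same equation for $t>0$, and has $v'(0^+)=-i/2$. It is also $\Delta_F$ applied to an even, compactly supported source. Hence $v=\beta(c\cos t-i\sin t)$ for large $t$, with $\beta\in\mathbb C$.

Conservation of $yv'-y'v$ gives $\beta(i\mu_1+c\mu_2)=i/2$. Conservation of $\im(\bar vv')$ gives $\re v(0)=2c|\beta|^2$. Therefore
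\[
\re g_c(0,0)=\frac c{2(\mu_1^2+c^2\mu_2^2)} .
\]
As a function of $c$, this takes each value at most twice. By homogeneity in $(\mu_1,\mu_2)$ and compactness of the circle, there is $c_0>0$ with
\begin{equation}\label{eq:spread}
\mathsf s(k)\geq\frac{c_0}{\mu_1^2+\mu_2^2}=2c_0\re g_1(0,0).
\end{equation}

(i) Theorem \ref{thm:expansion} and \eqref{eq:polygon}, applied with $d=1$, give $g_1(0,0)=1/(2k)+\Oav(k^{-2})$. So \eqref{eq:spread} excludes $\mathsf s(k)=o(1/k)$.

(ii) We construct $f$ and $k_n\to\infty$ such that $\mu_1^2+\mu_2^2<k_n^{-n}$ at $k=k_n$. By a bump we mean a nonnegative test function that first increases and then decreases. Let $f_0$ be an even bump supported in $[-1,1]$ and equal to $1$ near $0$. Let $J_1<J_2<\cdots$ be disjoint closed intervals in $(1,2)$. We obtain $f_n$ from $f_{n-1}$ by adding finitely many bumps in $J_n$ and their mirror images.

The energy $\mathsf e=y'^2+(1+k^2f_{n-1})y^2$ satisfies
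\[
|(\log\mathsf e)'|\leq|(\log(1+k^2f_{n-1}))'| .
\]
Since $f_{n-1}$ has finitely many intervals of monotonicity, the Cauchy data of $y$ at the left end of $J_n$ are polynomially bounded in $k$.

The transfer matrix of $y''+5\delta_{1/2}\,y=0$ over $[0,1]$ has trace $-3$. So there is a bump $\mathsf b$ in $(0,1)$ for which the transfer matrix of $y''+\mathsf by=0$ has trace less than $-5/2$. Divide the second half of $J_n$ into $r=\lceil\log^2k\rceil$ intervals of equal length $\varepsilon$. On each of them, let $k^2f_n$ be a translate of $\varepsilon^{-2}\mathsf b(t/\varepsilon)$. After rescaling, the equation on one interval is $y''+(\varepsilon^2+\mathsf b)y=0$. For large $k$, the transfer matrix over the whole second half thus has a real eigenvalue of modulus at most $2^{-r}$.

On the first half of $J_n$, let $k^2f_n$ be $\mu$ times a fixed nonzero bump. By Sturm comparison, the Pr\"ufer angle gained over this half tends to infinity with $\mu$, uniformly in the initial direction. Hence some $\mu$, in a bounded range independent of $k$, places the Cauchy data on the contracting eigenline. Their size changes by a bounded factor.

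After $J_n$ the quantity $y^2+y'^2$ is conserved. For the cutoff $f_n$ we therefore have $\mu_1^2+\mu_2^2\leq Ck^N4^{-r}$, which is less than $k^{-n}$ for large $k$. On the other hand,
\[
\|f_n-f_{n-1}\|_{C^n}\leq Cr^{n+2}k^{-2}\longrightarrow0 .
\]
Choose $k_n\geq n$ so large that the first bound holds and that this norm is at most $2^{-n}\min(1,\epsilon_1,\dots,\epsilon_{n-1})$. Here $\epsilon_j>0$ is chosen at step $j$, so that the strict inequality at $k_j$ survives every change of $f_j$ of size at most $\epsilon_j$ supported in $[-2,2]$. Then $f=\lim f_n$ is smooth and satisfies all the inequalities. By \eqref{eq:spread}, $\mathsf s(k_n)\geq c_0k_n^n$.
\end{proof}

\section{Conclusions and Outlook}\label{sec:concl}

At large $k$, the derivative of the Lorentzian average effective action is the sum of a local asymptotic series and an oscillating part. The series is independent of the state and of the cutoff, and it fixes the counterterms for which the flow starts at the classical action. The oscillating part carries the dependence on the state. It can exceed every power of $k$, but its averages decay faster than every power.

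The results are exact in the regulator and perturbative in the coupling, and we make no claim about convergence of the series in $\lambda$. Theorem \ref{thm:resonance}(i) excludes the full expansion without averaging even for the simplest cutoffs. It leaves open whether the limit alone holds without averaging for special cutoffs and interactions. The extension to the gauge theories of \cite{DR} is also open.

\appendix

\section{Technical lemmata}

\begin{proof}[Proof of Lemma \ref{lem:rules}]
(i) After localisation, the Fourier transform of $vv'$ is a multiple of $\int\hat v(p-p')\hat v'(p')\,\dd p'$. Consider first $|p'|\geq C(|p|+\Lambda)$ with $C$ large. By the hypothesis and compactness, one factor decreases rapidly in $|p'|$ there, while the other is polynomially bounded. The rest of the integral is polynomially bounded.

Now let $(p,\Lambda)$ lie near a direction that is not of the stated form. Divide by $|p|+\Lambda$, so that the remaining $p'$ range over a compact set. Near each point of this set, one of the two arguments has size comparable to $|p|+\Lambda$ and lies outside the corresponding wave front set. A finite covering gives rapid decrease. The estimates are uniform in auxiliary parameters, so holomorphic dependence on them is preserved. Integration over a variable sets its Fourier variable to zero, which gives the last claim.

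(ii) Let $\varphi(\theta)$ be a cutoff and $\tilde\varphi$ an almost analytic extension. By Stokes' theorem, $\int\varphi e^{-i\zeta\theta}v\,\dd\theta$ is a constant times the integral of $\bar\partial\tilde\varphi\,e^{-i\zeta\theta}v$ over the lower half-plane. For $\zeta\geq0$, we have $|\bar\partial\tilde\varphi\,e^{-i\zeta\theta}|\leq C_N|\im\theta|^Ne^{-\zeta|\im\theta|}$. This gives rapid decrease in $\zeta$, with a fixed polynomial bound in the other variables. For $\zeta<0$, use a first-order extension of the test function $\varphi e^{-i\zeta\theta}$ to get a polynomial bound.

(iii) By the Hadamard condition, $\Delta_\pm(\varphi e^{-ip\cdot x},\cdot)$ decreases rapidly in $C^\infty$ for $p$ near any direction outside $\overline V_\pm$, if $\varphi$ has small support. Pairing with $v$ costs only a fixed polynomial.
\end{proof}

For the last lemma, let $\gamma$ be a connected graph and put
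\[
\Phi=\sum_e\frac{\sigma(x_e^+,x_e^-)}{2\alpha_e},\qquad \sqrt{\alpha_e}=r_1\cdots r_e,\qquad r\in(0,1]^E .
\]
Build a spanning tree $\mathsf T$ by going through the edges in the order $E,E-1,\dots,1$, keeping those that close no cycle.

\begin{lemma}\label{lem:sector}
Let $c>0$, and let $\mathcal B$ be a sufficiently small coordinate ball around a point $o$. Let $\varphi(x,r)$ be smooth on $\mathcal B^n\times[0,1]^E$, with compact support. Then
\[
F(r,p)=\prod_{e\in\mathsf T}\alpha_e^{-d/2}\int e^{i\Phi-ip\cdot x}\varphi\,\dd x
\]
extends smoothly to $r\in[0,1]^E$. Each derivative in $r$ is polynomially bounded in $p$, and decreases rapidly on the cone $|p_1+\dots+p_n|\geq c|p|$, uniformly in $r$.
\end{lemma}

\begin{proof}
Choose coordinates centred at $o$ in which $g(o)$ is the Minkowski metric. Let
\[
Y=-x^0\partial_0+\sum_{j\geq1}x^j\partial_j+\varepsilon v,
\]
where $v$ is a constant vector with $|v|\leq1$. For $\varepsilon=0$, $\mathcal L_Yg(o)$ is twice the Euclidean metric. We fix $\varepsilon>0$ so small that it remains uniformly positive definite. Let $Y$ act on all points simultaneously. Then
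\[
Y\sigma(x,y)=\tfrac12(\mathcal L_Yg)_x(x-y,x-y)+O(|x-y|^3).
\]
Put $w_e=(x_e^+-x_e^-)/\sqrt{\alpha_e}$. On a small ball we obtain
\begin{equation}\label{eq:Y}
Y\Phi\geq c_1\sum_e|w_e|^2,\qquad c_1>0 .
\end{equation}

Use $x_1$ and $w=(w_e)_{e\in\mathsf T}$ as integration variables. The Jacobian cancels the prefactor in $F$. If $e\notin\mathsf T$, its endpoints are joined in $\mathsf T$ by edges $e'>e$. So $w_e$ is a linear combination of the corresponding $w_{e'}$, with coefficients $\pm r_{e+1}\cdots r_{e'}$.

Let $\mathcal P_j$ be the space of polynomials in $w$ of degree at most $j$, whose coefficients are smooth functions of $(x,r)$ with bounded derivatives. Since $\sigma$ vanishes to second order on the diagonal, $\Phi\in\mathcal P_2$. The derivatives $\partial_{r_e}$ at fixed $(x_1,w)$ map $\mathcal P_j$ to $\mathcal P_{j+1}$. The field $Y$ preserves each $\mathcal P_j$, because $Yw_e$ is a constant matrix times $w_e$.

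Consequently, for $r\in(0,1]^E$, each derivative of $F$ has the form
\[
\int e^{i\Phi-ip\cdot x}\varphi'\,\dd x_1\,\dd w .
\]
Here $\varphi'$ is a polynomial in $p$ with coefficients in some $\mathcal P_j$, and is compactly supported in $x$.

For the polynomial bound, take $v=0$ and $\Psi=\Phi$, and regard $e^{-ip\cdot x}$ as part of the amplitude. On the cone, take $v=-\sum p_i/|\sum p_i|$ and $\Psi=\Phi-p\cdot x$. If the ball is small enough, then $Y(-p\cdot x)\geq\varepsilon c|p|/2$ there.

In both cases \eqref{eq:Y} gives $|Y^j\Psi|\leq C_j(1+Y\Psi)$ for all $j\geq1$. The operator $(1+Y\Psi)^{-1}(1-iY)$ leaves $e^{i\Psi}$ unchanged, and the divergence of $Y$ is constant. Integrating by parts $N$ times therefore gains a factor $(1+Y\Psi)^{-N}$. This is $O((1+|w|^2)^{-N})$ in the first case and $O((1+|w|^2+|p|)^{-N})$ in the second.

For large $N$ we obtain the stated bounds, uniformly on $(0,1]^E$. A function all of whose derivatives are bounded there extends smoothly to the closed cube.
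\end{proof}

\end{document}
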